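# Constant-weight codes in the ℓ₁-metric over all alphabets: exact sizes at distance 2w−2 and second-order terms at smaller distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Chen and Zhang determined the maximum size of a ternary code with ℓ₁-weight w and distance 2w−2 for all large lengths n. We determine it for every alphabet size q ≥ 3. For every smaller distance 2(w−t+1), with 3 ≤ t < w, we determine the maximum size up to O(n^{t−2}), again for every q ≥ 3. For t ≥ 4 the second-order term depends neither on q nor on the residue class of n. For t = 3 it is the value of an explicit finite linear program.

## 1. Introduction

Let $A_q(n,d,w)$ be the maximum size of a set of words in $\{0,\dots,q-1\}^n$ with coordinate sum $w$ and pairwise $\ell_1$-distance at least $d$. The nontrivial distances are
$$d=2k,\qquad k=w-t+1,\qquad 2\le t<w .$$
Throughout, $q,w,t$ are fixed, $n$ is sufficiently large, and implied constants do not depend on $n$. We write $x\bmod k$ for the least nonnegative residue.

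### Previous results

- Chen, Ma and Zhang [2] treated $w\le4$ for ternary and unrestricted alphabets. They also found $A_3(n,2w-2,w)$ for large $n$ in four residue classes modulo $w(w-1)$.
- Wei, Chen and Zhang [8] proved, for $w\ge5$ and all large $n$, that
$$A_3(n,2w-2,w)=n+\left\lfloor\frac{n(n-1-(w-1)(w-2))}{w(w-1)}\right\rfloor. \tag{1}$$
They left smaller distances as an open problem.
- If $q>w$, the alphabet is no restriction and $A_q(n,2w-2,w)=n+A_2(n,2w-2,w)$; see [6]. The last term is known for large $n$ by Caro and Yuster [1].
- For every $t$, the leading term $A_q\sim\binom nt/\binom wt$ follows from Rödl's theorem [7].
- For $t=3$, Wei and Zhang [9] gave upper bounds for ternary codes. Kreindel, Barouch Essayag and Zabokritskiy [6] used their results to obtain the leading term for unrestricted alphabets. I know [9] only through [6], and claim no priority for special cases of Theorem 2(b) that it may contain.

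### New results

The first theorem settles distance $2w-2$ for all remaining alphabets. Let $3\le q\le w$ and put
$$k=w-1,\quad m=q-2,\quad s=w-m,\quad N=n\bigl(n-1-s(s-1)\bigr),\quad \phi(a)=(n-1+ma)\bmod k .$$
Define
$$\lambda=\min\Bigl\{\sum_{a=1}^k p_a\phi(a)\ :\ p_a\ge0,\ \sum_{a=1}^kp_a=1,\ \sum_{a=1}^k ap_a\le s\Bigr\}. \tag{2}$$
This number depends only on $q$, $w$ and $n\bmod k$. It vanishes exactly when $\phi$ has a zero in $\{1,\dots,s\}$. In that case let $a_0$ be the least such zero. Finally put
$$R=N\bmod wk,\qquad \gamma=\gcd(m,s-1)=\gcd(m,k),\qquad \nu=\min(m,s-1).$$
Note that $R$ is even.

**Theorem 1.** *For $3\le q\le w$ and all sufficiently large $n$,*
$$A_q(n,2w-2,w)=n+\left\lfloor\frac{n\bigl(n-1-s(s-1)-\lambda\bigr)}{w(w-1)}\right\rfloor-\varepsilon ,$$
*where $\varepsilon\in\{0,1\}$. We have $\varepsilon=1$ if and only if $\lambda=0$ and one of the following holds.*

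*(i) $a_0<s$ and $0<R<\gamma(\gamma+1)$.*

*(ii) $a_0=s$, $0<R<\nu(\nu+1)$, and no simple graph with $R/2$ edges and without isolated vertices admits positive integer labels $a_v$, of mean $s$, with $\deg v\equiv m(a_v-s)\pmod k$ for every vertex $v$.*

Condition (ii) is a finite check on graphs with fewer than $\binom{q-1}2$ edges. Since $a_0=s$ forces $k\mid R$, it never occurs when $w>(q-1)(q-2)$.

For $q=3$ we have $\lambda=\varepsilon=0$, which recovers (1). For $q=4$ the values are as follows (see §3.4).

| $w$ | $n$ | $\lambda$ | $\varepsilon$ |
|---|---|---|---|
| even | $n\not\equiv1\pmod{w-1}$ | $0$ | $0$ |
| even | $n\equiv1\pmod{w-1}$ | $2/(w-2)$ | $0$ |
| odd | even | $1$ | $0$ |
| odd | odd | $0$ | $1$ if $R\in\{2,4\}$, otherwise $0$ |

The second theorem covers all smaller distances. The case $t=3$, where $k=w-2$, needs a definition. For $1\le j\le w/2$ and $i\in\{0,1,2\}$, put $N_{ji}=\binom ji\binom{w-2j}{2-i}$. A *profile* is an array $\pi=(\pi_{ji})$ of nonnegative integers with $\sum_{j,i} i\pi_{ji}\le2$ and $\pi_{j0}<k$ for all $j$. There are finitely many profiles. Put
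$$\ell(\pi)=\Bigl(n-2+\sum_{j,i}j\pi_{ji}\Bigr)\bmod k .$$
Let $\beta$ be the maximum of
$$\sum_j x_j\left[\binom w3-\binom{w-j}3\right]-\frac13\sum_\pi p_\pi\ell(\pi) \tag{3}$$
over all $x_j\ge0$ and all probability vectors $(p_\pi)$ such that, for every $j$,
$$\sum_\pi p_\pi\pi_{ji}=N_{ji}x_j\quad(i=1,2),\qquad \sum_\pi p_\pi\pi_{j0}\le N_{j0}x_j . \tag{4}$$
The feasible set is a nonempty rational polytope. Thus $\beta$ is rational and depends only on $w$ and $n\bmod(w-2)$.

**Theorem 2.** *Let $q\ge3$.*

*(a) For $4\le t<w$,*
$$\binom wt A_q(n,2w-2t+2,w)=\binom nt+(w-1)\binom n{t-1}+O(n^{t-2}).$$

*(b) For $w\ge4$,*
$$\binom w3A_q(n,2w-4,w)=\binom n3+\beta\binom n2+O(n).$$
*We always have $\beta\ge w-1$. For even $w$ we have $\beta\le(7w-4)/6$, with equality if and only if $n\equiv w/2\pmod{w-2}$.*

Theorem 2 does not give exact values, and our thresholds on $n$ are not explicit.

As in [2, 8], we construct the nonbinary words first and obtain the binary words from a decomposition theorem. For Theorem 1, the new step is a reduction to lattice points in a polygon. For Theorem 2, it is a finite gadget whose nonbinary words correct the main divisibility obstruction.

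## 2. Preliminaries

A position is *heavy* in a word if its entry is at least 2. The *overlap* of words $u,u'$ is $\sum_v\min(u_v,u'_v)$. For words of weight $w$, the distance is $2w$ minus twice the overlap. So distance at least $2(w-t+1)$ means overlap at most $t-1$.

An *$r$-graph* is an $r$-uniform hypergraph, and the *degree* of a set is the number of edges containing it. An $r$-graph $G$ is *$F$-divisible* if, for each $0\le i<r$, the gcd of the degrees of the $i$-sets in $F$ divides the degree of every $i$-set in $G$. For the complete $t$-graph $F=K_w^t$, these gcds are $\binom{w-i}{t-i}$.

We use one deep result, due to Glock, Kühn, Lo and Osthus [4, Theorem 1.1 with $p=1$; see the remark after Theorem 1.4]. For cliques it is due to Keevash [5].

**Theorem D.** *For every nonempty $r$-graph $F$ there is $c>0$ such that the following holds for large $n$. Every $F$-divisible $r$-graph on $n$ vertices in which all $(r-1)$-sets have degree at least $(1-c)n$ decomposes into edge-disjoint copies of $F$.*

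We also need a simple criterion for degree sequences.

**Lemma 3.** *A sequence of integers in $[0,D]$ whose sum is zero, or is even and at least $D(D+1)$, is the degree sequence of a simple graph.*

*Proof.* Assume the sum is nonzero and order the terms decreasingly. By the Erdős–Gallai theorem [3], it suffices to show that $jD\le j(j-1)+\sum_{i>j}\min(d_i,j)$ for all $j$. This is clear for $j>D$. For $j\le D$,
$$\sum_{i>j}\min(d_i,j)\ge\frac jD\sum_{i>j}d_i\ge j(D+1-j).\qquad\square$$

## 3. Proof of Theorem 1

In this section $k=w-1=m+s-1$, with $m\ge1$ and $s\ge2$. A set of words is a code exactly when any two supports share at most one position and each position is heavy in at most one word. Let
$$\Lambda=\{(a,d)\in\mathbb Z^2: d\equiv n-1+ma\pmod k\}.$$

### 3.1 The upper bound

Let $C$ be a code and put $\Delta=N-wk(|C|-n)$. We first show that $\Delta\ge\lambda n$.

Let $h(u)$ be the number of heavy positions of $u$. Call $u$ *regular* if $(m+1)h(u)\le w$. Entries are at most $m+1$, so the support of $u$ has at least $w-mh(u)$ elements. For regular $u$ we can therefore choose a subset $B_u$ of its support that has size exactly $w-mh(u)$ and contains all its heavy positions.

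Let $L$ be the graph of pairs lying in no $B_u$, and let $d_v$ be its degrees. Put $a_v=\sum_{u:\,v\in B_u}h(u)$. Then
$$d_v=n-1-\sum_{u:\,v\in B_u}(k-mh(u)),$$
so $(a_v,d_v)\in\Lambda$.

Let $Z$ be the set of positions that are heavy in no regular word, and let $z=|Z|$. Then $\sum_{u\text{ regular}}h(u)=n-z$, and
$$a_v\ge1\quad(v\notin Z),\qquad \sum_va_v=\sum_{u\text{ regular}}h(u)|B_u|\le s(n-z). \tag{5}$$

Let $b$ be the number of irregular words, and put $g=wk-s(s-1)=m(w+s-1)$. Count ordered pairs, using
$$(w-mh)(w-mh-1)=wk-gh+m^2h(h-1).$$
This gives
$$\Delta=\sum_vd_v+m^2\sum_{u\text{ regular}}h(u)(h(u)-1)+(gz-wkb). \tag{6}$$

An irregular word has at least $(w+1)/(m+1)$ heavy positions, all in $Z$. Hence $b\le z(m+1)/(w+1)$. Since $g-(m+1)k=(m-1)(s-1)$ and $k/(w+1)\ge1/2$, we obtain
$$gz-wkb\ge z\left[(m-1)(s-1)+\frac{(m+1)k}{w+1}\right]\ge z\bigl[(m-1)(s-1)+1\bigr]\ge mz. \tag{7}$$

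Put $(a'_v,d'_v)=(a_v+1,d_v+m)$ for $v\in Z$, and $(a'_v,d'_v)=(a_v,d_v)$ otherwise. These pairs lie in $\Lambda$, so $d'_v\ge\phi(a'_v)$. By (5), the $a'_v$ are positive and have mean at most $s$. Reducing them modulo $k$ into $\{1,\dots,k\}$ gives a distribution that is feasible in (2). By (6) and (7),
$$\Delta\ge\sum_vd'_v\ge\lambda n .$$
This proves the upper bound with $\varepsilon=0$.

Now suppose that $\lambda=0$, that (i) or (ii) holds, and that $|C|=n+\lfloor N/(wk)\rfloor$. Then $0<\Delta=R<\nu(\nu+1)$. All three terms of (6) are nonnegative, so we deduce the following in turn.

- No regular word has $h\ge2$, since otherwise $\Delta\ge2m^2\ge\nu(\nu+1)$.
- We have $b=0$. Otherwise $z\ge2$, and (7) gives $\Delta\ge2\nu(\nu-1)+2\ge\nu(\nu+1)$.
- We have $z=0$, since otherwise $\Delta\ge g\ge\nu(\nu+1)$.

Thus $L$ has $R/2$ edges, all $a_v\ge1$, and $\sum a_v=sn$.

In case (i), every $d_v\equiv m(a_v-a_0)\pmod k$ is divisible by $\gamma$. A nonempty graph with this property has degree sum at least $\gamma(\gamma+1)$, a contradiction.

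In case (ii), each isolated vertex has $\phi(a_v)=0$. As $a_0=s$, its excess $a_v-s$ is a nonnegative multiple of $k/\gamma$. Delete the isolated vertices and add their excesses to the label of one remaining vertex. This yields a labelled graph of the kind excluded by (ii), again a contradiction.

### 3.2 From degrees to codes

Call an integer $T\equiv N\pmod{wk}$ *attainable* if there are pairs $(a_v,d_v)\in\Lambda$, for $v\in[n]$, such that:

- the $a_v$ are positive and sum to $sn$;
- the $d_v$ are the degrees of a simple graph $L$ and sum to $T$;
- all $a_v$ and $d_v$ are at most a sufficiently large constant depending only on $w$.

**Lemma 4.** *If $T$ is attainable, then $A_q(n,2w-2,w)\ge n+(N-T)/(wk)$.*

*Proof.* We adapt the exchange argument of [8]. Consider $n\times s$ arrays with first column $1,\dots,n$ in which each $v$ occurs $a_v$ times in total.

If a row has a repeated entry, swap a copy lying outside the first column with a non-first entry of a row disjoint from this row. Such a row exists because the $a_v$ are bounded. The number of pairs of equal entries within rows decreases. So we may assume that each row has distinct entries.

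Let $H$ be the multigraph formed by $L$ and a clique on each row. It has bounded degree. Suppose it has two parallel edges. One of them comes from a row $X$ and has an endpoint $x$ outside the first column. Choose a row $X'$ that is disjoint from $X$ and has no $H$-edge to $X$, and swap $x$ with a non-first entry of $X'$. The new edges are distinct and join the old $X$ to the old $X'$. Hence the number of parallel pairs decreases, and we may assume that $H$ is simple.

For each row take the word with entry $q-1$ at its first element and entry 1 at its other elements. These $n$ words have weight $w$.

The graph $K_n-H$ has degrees $n-1-(s-1)a_v-d_v$, which are $n-O(1)$ and divisible by $k$. It has $(N-T)/2$ edges. By Theorem D it decomposes into $(N-T)/(wk)$ copies of $K_w$. Their indicator vectors complete the code. $\square$

### 3.3 Choosing the degrees

Let $T_0$ be the least integer with $T_0\ge\lambda n$ and $T_0\equiv N\pmod{wk}$. By Lemma 4, it suffices to show that $T=T_0+\varepsilon wk$ is attainable. Note that $T$ is even and
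$$T\equiv n(n-1)+msn\pmod k. \tag{8}$$

**Case 1: $\lambda>0$.** Consider the polygon
$$P=\operatorname{conv}\{(a,\phi(a)):1\le a\le k\}+[0,k]^2\subseteq[1,2k]\times[0,2k].$$
Its vertices lie in $\Lambda$, and by (2) it contains $(s,T/n)$. Triangulate $P$ using all points of $P\cap\Lambda$ as vertices. Let $y_0y_1y_2$ be a triangle containing $(s,T/n)$.

This triangle contains no other point of $\Lambda$. By Pick's theorem, $y_1-y_0$ and $y_2-y_0$ form a basis of the lattice $\{(a,d):d\equiv ma\pmod k\}$. By (8), the vector $(sn,T)-ny_0$ lies in that lattice. Hence
$$(sn,T)=n_0y_0+n_1y_1+n_2y_2$$
for nonnegative integers $n_i$ with sum $n$. Assign the pair $y_i$ to $n_i$ positions.

Since $\lambda$ takes finitely many values, $T\ge\lambda n$ is large. Lemma 3 supplies $L$.

**Case 2: $\lambda=0$ and $a_0<s$.** Here $T=O(1)$. By the definition of $\varepsilon$, either $T=0$ or $T\ge\gamma(\gamma+1)$. Also $\gamma\mid n-1$, so $\gamma\mid T$ by (8).

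Choose $a_1\in[k]$ with $m(a_1-a_0)\equiv\gamma\pmod k$. Assign $(a_1,\gamma)$ to $T/\gamma$ positions and $(a_0,0)$ to the rest. The shortfall $E=sn-\sum a_v$ is positive and $O(n)$. By (8), $mE\equiv0\pmod k$, so $k/\gamma$ divides $E$. Distribute $E$ among the $a_v$ as evenly as possible, in units of $k/\gamma$. The pairs remain bounded and in $\Lambda$, and Lemma 3 supplies $L$.

**Case 3: $\lambda=0$ and $a_0=s$.** Here $T=O(1)$, and $k\mid T$ by (8).

If $0<T<\nu(\nu+1)$, then $\varepsilon=0$ and $T=R$, so a labelled graph as described in (ii) exists. Use it, and assign $(s,0)$ to all other positions.

Otherwise let $\sigma=1$ if $\nu=m$, and $\sigma=-1$ if not. Then $m\sigma\equiv\nu\pmod k$. Put $j=\lceil k/\nu\rceil-1$. Form a group consisting of $j$ pairs $(s+\sigma,\nu)$ and one pair $(s-j\sigma,k-j\nu)$.

These pairs lie in $\Lambda$. Their second coordinates lie in $[1,\nu]$ and sum to $k$. Their first coordinates have mean $s$ and are positive, because $s\ge2$ and, when $\sigma=1$, we have $j=\lceil(s-1)/m\rceil\le s-1$. Use $T/k$ such groups, and assign $(s,0)$ to all other positions. Lemma 3 supplies $L$.

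This proves Theorem 1. $\square$

### 3.4 The table for q = 4

Here $m=2$ and $s=k-1$. If $w$ is odd, then $\gamma=2$, and $\phi$ has period $k/2<s$ and minimum $(n-1)\bmod2$. This gives the last two rows.

If $w$ is even, then $\gamma=1$, and $\phi$ has a zero in $[s]$ unless $n\equiv1\pmod k$. In that remaining case $\phi(a)\ge2(k-a)/(k-1)$ on $[k]$, with equality at $1$ and $k$, so $\lambda=2/(k-1)$. Condition (i) is impossible since $R$ is even. Condition (ii) is impossible since it would force $2k\mid R$ and $0<R<6$.

## 4. Nearly divisible hypergraphs

From now on $3\le t<w$ and $k=w-t+1$. The next lemma shows that, up to an error $O(n^{t-2})$, only divisibility at the $(t-1)$-sets matters. Its second step is a greedy extension argument of the kind used in [4, 5].

**Lemma 5.** *Let $G$ be a $t$-graph on $[n]$ in which every $(t-1)$-set has degree $n-O(1)$. Suppose that all but $O(n^{t-2})$ of these degrees are divisible by $k$. Then $G$ has a $K_w^t$-packing that covers all but $O(n^{t-2})$ edges.*

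*Proof.* Regard $t$-graphs as integer vectors indexed by $t$-sets. Write $J\sim J'$ if, for all $i<t$, every $i$-set has degree divisible by $\binom{w-i}{t-i}$ in $J-J'$. A *clique*, meaning a copy of $K_w^t$, is equivalent to $0$. So is $w!$ times a single edge.

Let $c$ be given by Theorem D for $K_w^t$. Put $H=2^{w+4}w$. Choose a constant integer $p\ge3$ so large that the numbers $\theta=w!\,t/p$ and $\theta_i=H^i\theta$ satisfy
$$3w\theta_{t-1}\le\min(c/2,\,2^{-w-2}).$$

*Step 1: a sparse multigraph $J\sim-G$.* Fix disjoint $(w-t)$-sets $U_i$, for $i\in\mathbb Z_p$, with union $U$. Then $|U|>k$. For a $t$-set $e$, define its *level* to be $|e\setminus U|$, and put $\iota(e)=\sum_{v\in e\setminus U}v\in\mathbb Z_p$. Call $e$ *anchored* if it meets $U_{\iota(e)}$.

Start with $J=-G$ and process the levels $t,t-1,\dots,0$ in order.

At each level other than $t-1$, cancel every unanchored $e$ by adding a multiple of the clique on $e\cup U_{\iota(e)}$. Every other edge of this clique is anchored or has lower level. In particular, no edge of level $t$ survives.

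At level $t-1$, consider each $(t-1)$-set $A$ disjoint from $U$. Since level $t$ is empty,
$$\sum_{v\in U}J(A\cup\{v\})\equiv-\deg_G(A)\pmod k .$$
The indicator vectors of the $k$-subsets $W\subset U$ generate all integer vectors on $U$ whose sum is divisible by $k$. By adding multiples of the cliques on the sets $A\cup W$, we can therefore make the vector $(J(A\cup\{v\}))_{v\in U}$ zero if $k\mid\deg_G(A)$. Otherwise we can make it supported on a single anchored edge. All other changes occur at lower levels.

After processing all levels, reduce the coefficients modulo $w!$. We obtain a multigraph $J\sim-G$ with only anchored edges. It has $O(n^{t-2})$ edges, because there are only $O(n^{t-2})$ sets of level at most $t-2$.

For a $(t-1)$-set $S$, the vertices $v\notin U$ for which $S\cup\{v\}$ is anchored lie in at most $t-1$ residue classes modulo $p$. So
$$\deg_J(S)\le w!\bigl(|U|+(t-1)\lceil n/p\rceil\bigr)\le\theta n.$$
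Consequently every $i$-set with $i<t$ has degree at most $\theta n^{t-i}$ in $J$.

*Step 2: moving the correction into $G$.* Process the edges $e$ of $J$, with multiplicity, extending each to a $w$-set $K_e$. For $1\le i<t$, call an $i$-set *full* if it lies in at least $\theta_in^{t-i}$ previously chosen extensions. We require that:

- every full subset of $K_e$ is contained in $e$;
- every $t$-subset of $K_e$ other than $e$ belongs to $G$ and lies in no earlier extension.

While these rules are obeyed, each $i$-set with $0\le i<t$ lies in at most
$$\theta_in^{t-i}+1+\theta n^{t-i}\le3\theta_in^{t-i}$$
extensions. Hence, if $|S|\le t-2$, at most $3wn/H$ vertices $v\notin S$ make $S\cup\{v\}$ full. If $|S|=t-1$, at most $3w\theta_{t-1}n+O(1)$ vertices $v$ make $S\cup\{v\}$ violate the second rule.

Build $K_e$ one vertex at a time. There are at most $2^w$ subsets $S$ to consider, so at most $n/4+O(1)$ vertices are forbidden at each step. The process therefore succeeds.

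Let $L\subseteq G$ consist of the $t$-subsets of $K_e$ other than $e$, over all $e$. Then $L+J$ is a sum of cliques, so $L\sim-J\sim G$. Also $|L|=O(n^{t-2})$, and every $(t-1)$-set has degree at most $cn/2$ in $L$. By Theorem D, $G-L$ has a $K_w^t$-decomposition. $\square$

## 5. From local systems to codes

Put $r=t-1$ and fix the residue of $n$ modulo $k$. Let $Q$ be a finite set with $|Q|\ge r$. A *template* on $Q$ is one of the following:

- a word $u\in\{0,1,2\}^Q$ of weight $w$, with exactly one heavy position if $t\ge4$; its *gain* is $\binom wt-\binom{|\operatorname{supp}u|}t$;
- a *dummy*, which is the indicator vector of a $t$-set; its gain is $-1$.

Every template has support of size at least $r$. Dummies will mark $t$-sets that are left uncovered.

A *local system* consists of a finite multiset $\mathcal B$ of templates, called *members*, together with the following data. For each $r$-set $Y\subseteq Q$, the members whose support contains $Y$ are partitioned into one or more *classes on $Y$*. Classes may be empty, and are regarded as distinct objects even if they have the same members. Every class $K$ on $Y$ must satisfy:

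**(L1)** no point of $Y$ is heavy in two members of $K$;

**(L2)** $\sum_{u\in K}(|\operatorname{supp}u|-r)\equiv n-r\pmod k$.

The *value* of the system is the total gain of $\mathcal B$ divided by the total number of classes. The members need not form a code and may even be repeated.

**Proposition 6.** *If there is a local system of value $b$, then for $n$ in the given residue class,*
$$\binom wtA_3(n,2k,w)\ge\binom nt+b\binom n{t-1}-O(n^{t-2}).$$

*Proof.* We first separate the members using a mod-2 covering graph, a standard device from topological graph theory.

*Step 1: the gadget.* Let $\Gamma$ be the bipartite incidence graph between members and classes. If $K$ is a class on $Y$, give its edges the *colour* $Y$ and put $S(K)=Y$. For a member $u$, put $S(u)=\operatorname{supp}u$. Each member $u$ has exactly one edge of each colour $Y\subseteq S(u)$. So the edges of any one colour form disjoint stars centred at classes.

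Let $\widetilde\Gamma$ have nodes $(\alpha,x)$, where $\alpha\in V(\Gamma)$ and $x\in\mathbb F_2^{E(\Gamma)}$. For every edge $e=\alpha\alpha'$ and every $x$, join $(\alpha,x)$ to $(\alpha',x+\mathbf 1_e)$ by an edge with the colour of $e$. The neighbours of $(\alpha,x)$ then correspond bijectively to those of $\alpha$.

For $v\in Q$, let $\widetilde\Gamma_v$ be the spanning subgraph formed by the edges whose colour contains $v$. For a node $\xi=(\alpha,x)$, define
$$[\xi]_v=(v,\ \text{the component of $\xi$ in }\widetilde\Gamma_v),\qquad P(\xi)=\{[\xi]_v:v\in S(\alpha)\}.$$
If a member node $\xi$ is joined to a class node $\eta$ in colour $Y$, then $P(\eta)=\{[\xi]_v:v\in Y\}$.

**Claim.** *If $\xi\ne\xi'$ and $|P(\xi)\cap P(\xi')|\ge r$, then the intersection has exactly $r$ points. Moreover, either $\xi$ and $\xi'$ are adjacent, or they are member nodes adjacent to a common class node.*

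To prove this, write $\xi=(\alpha,x)$ and $\xi'=(\alpha',x')$. Let $Z\subseteq Q$ be the set of first coordinates of the common points, and let $D\subseteq E(\Gamma)$ be the support of $x+x'$.

For each $v\in Z$ there is a walk from $\xi$ to $\xi'$ in $\widetilde\Gamma_v$. Its projection to $\Gamma$ uses exactly the edges of $D$ an odd number of times. Hence every edge of $D$ has a colour containing $Z$. Also, the odd-degree nodes of $D$ are $\alpha$ and $\alpha'$, or there are none if $\alpha=\alpha'$.

If $D$ were empty, we would have $\xi=\xi'$. So $|Z|=r$, and $D$ is a nonempty subgraph of the star forest of colour $Z$. It must therefore be the path from $\alpha$ to $\alpha'$ in one star. The lift of this path starting at $\xi$ ends at $(\alpha',x+\mathbf 1_D)=\xi'$. This proves the claim.

Let $F$ be the $r$-graph whose edges are the sets $P(\eta)$, for class nodes $\eta$. By the claim these sets are distinct. For each member node $\xi=(u,x)$, define a *lifted template* with entry $u_v$ at $[\xi]_v$ and support $P(\xi)$. The claim gives three properties.

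1. Every $r$-subset of the support of a lifted template is an edge of $F$.
2. The lifted templates whose supports contain $P(\eta)$ correspond bijectively to the members of the class underlying $\eta$.
3. Two lifted supports share at most $r$ points. If they share $r$ points, then by (L1) no point is heavy in both.

Each member and each class has $2^{|E(\Gamma)|}$ lifts. So the lifted templates have total gain $b\,|E(F)|$.

*Step 2: the nonbinary words.* Let $M$ be the product of the gcds that define $F$-divisibility. Take the largest $n'\le n$ with $n'\equiv r-1\pmod{r!M}$. Then $n-n'=O(1)$, and $M$ divides $\binom{n'-i}{r-i}$ for all $i<r$. By Theorem D, $K_{n'}^r$ decomposes into copies of $F$. Place the lifted templates on each copy. Their total gain is $b\binom{n'}r$.

By property 1, supports from different copies share at most $r-1$ points. So property 3 holds for all placed templates.

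We check that any two placed words have overlap at most $r$. Their overlap is the number of common support points plus the number of common heavy points. If the supports share $r$ points, property 3 applies. If they share at most $r-1$ points, there is at most one common heavy point: for $t\ge4$ each word has only one, and for $t=3$ we have $r-1=1$. Thus the placed words form a code.

*Step 3: the binary words.* Let $G$ consist of the $t$-subsets of $[n]$ lying in no placed support, dummies included. By properties 1 and 2, every $r$-set has degree $n-O(1)$ in $G$. An $r$-subset of $[n']$ that corresponds to a class $K$ has degree
$$n-r-\sum_{u\in K}(|\operatorname{supp}u|-r),$$
which is divisible by $k$ by (L2). Only $O(n^{t-2})$ of the $r$-sets are not contained in $[n']$. So Lemma 5 applies.

Add the indicator vectors of the resulting cliques and discard the dummies. A new binary word shares at most $t-1$ support points with any other word, so we obtain a code $C$. Counting $t$-sets gives
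$$\binom wt|C|=\binom nt+b\binom{n'}r-O(n^{t-2}).$$
Since $\binom{n'}r=\binom nr-O(n^{t-2})$, the proposition follows. $\square$

## 6. Proof of Theorem 2

Since $A_q\ge A_3$, ternary constructions suffice for the lower bounds.

### 6.1 Part (a)

*Upper bound.* Each nonnegative integer vector of weight $t$ lies coordinatewise below at most one codeword. Since $t\ge4$, a codeword with an entry at least 3, or with two heavy positions, lies above such a vector with support of size at most $t-2$. So there are $O(n^{t-2})$ such codewords.

Among the others, let $x$ be binary and let $y$ have a single entry 2. Counting $t$-sets, and then vectors with one entry 2 and $t-2$ entries 1, gives
$$x\binom wt+y\binom{w-1}t\le\binom nt,\qquad y\binom{w-2}{t-2}\le(t-1)\binom n{t-1}.$$
Therefore
$$(x+y)\binom wt\le\binom nt+y\binom{w-1}{t-1}\le\binom nt+(w-1)\binom n{t-1}.$$

*Lower bound.* This construction works for all $t\ge3$. Let $Q=[w-1]$. For each $z\in Q$, let $\mathcal B$ contain $k$ copies of the word with entry 2 at $z$ and entry 1 elsewhere on $Q$. Put $c=(-n)\bmod k$.

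For each $r$-set $Y\subseteq Q$, form $k$ classes. Give each class one word heavy at $y$, for each $y\in Y$. There remain $k(w-1-r)=k(k-1)$ words, all heavy outside $Y$. Give $c$ of them to each class, and add the other $k(k-1-c)$ to the first class.

Condition (L1) holds. Each class has size congruent to $r+c$ modulo $k$, and each member has $|\operatorname{supp}u|-r=k-1$. So the sum in (L2) is congruent to $-(r+c)\equiv n-r$, as required.

There are $k(w-1)$ members, each of gain $\binom{w-1}r$, and there are $k\binom{w-1}r$ classes. The value is $w-1$, and Proposition 6 gives the lower bound.

### 6.2 Part (b)

Say that a ternary word has *shape $j$* if it has $j$ entries equal to 2. Its support has $w-j$ points and contains $N_{ji}$ pairs with exactly $i$ heavy points. The word has *kind $(j,i)$* at each such pair.

*Upper bound.* Delete the at most $n$ codewords that have an entry at least 3. Let $C$ be the remaining code, and let $x_j\binom n2$ be its number of words of shape $j\ge1$.

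For each pair $Y$, let $\pi_{ji}(Y)$ count the words of kind $(j,i)$ at $Y$, with the count reduced modulo $k$ when $i=0$. No point of $Y$ is heavy in two words whose supports contain $Y$. So $\pi(Y)$ is a profile. If $p_\pi$ is the proportion of pairs with profile $\pi$, then (4) holds by double counting.

A word of shape $j\ge0$ whose support contains $Y$ covers $k-j$ triples through $Y$. Hence the number of uncovered triples through $Y$ is congruent to $\ell(\pi(Y))$ modulo $k$, and so is at least $\ell(\pi(Y))$. Counting triples gives
$$\binom w3|C|\le\binom n3+\binom n2\left(\sum_jx_j\left[\binom w3-\binom{w-j}3\right]-\frac13\sum_\pi p_\pi\ell(\pi)\right)\le\binom n3+\beta\binom n2 .$$

*Lower bound.* Take a rational optimal solution $(x,p)$ and put $\bar\ell=\sum_\pi p_\pi\ell(\pi)$. Let $M$ be a sufficiently divisible positive integer, and let $Q=[w]$. Let $\mathcal B$ consist of:

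- $M\binom w2x_j$ words of shape $j$, for each $j$, using all words of that shape equally often;
- $\frac13M\binom w2\bar\ell$ dummies, using all triples equally often.

Fix a pair $Y\subseteq Q$. By symmetry it lies in $M\bar\ell$ dummies, and $MN_{ji}x_j$ words have kind $(j,i)$ at $Y$. For $i=1$, half of these words are heavy at each point of $Y$.

For each profile $\pi$, form $Mp_\pi$ classes on $Y$, each with $\ell(\pi)$ dummies and with $\pi_{ji}$ words of kind $(j,i)$. If a class receives two words with $i=1$, choose them heavy at different points of $Y$. Form the classes in pairs with the roles of the two points interchanged, so that both points are used equally often.

By (4) this is possible, and it uses all dummies through $Y$ and all words with $i\ge1$. For each $j$ there remain $M\bigl(N_{j0}x_j-\sum_\pi p_\pi\pi_{j0}\bigr)$ words of kind $(j,0)$. By the choice of $M$ this number is a multiple of $k$. Add all these words to one class.

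Condition (L1) holds by construction. The sum in (L2) is congruent to $\ell(\pi)-\sum j\pi_{ji}\equiv n-2\pmod k$. There are $M\binom w2$ classes in all, so the value is the objective (3), namely $\beta$. Proposition 6 gives the lower bound.

*The bounds on $\beta$.* The construction of §6.1 with $t=3$ shows that $\beta\ge w-1$. Since $N_{j1}+2N_{j2}=j(w-j-1)$, the constraints (4) give $\sum_jj(w-j-1)x_j\le2$. The ratio
$$\frac{\binom w3-\binom{w-j}3}{j(w-j-1)}=\frac{w-1}2+\frac{j^2-1}{6(w-j-1)}$$
is strictly increasing in $j$. For even $w$, taking $j=w/2$ gives $\beta\le(7w-4)/6$.

Equality holds exactly when $p$ is concentrated on the profile whose only nonzero entry is $\pi_{w/2,2}=1$, and this profile has $\ell=0$. The last condition is $n-2+w/2\equiv0$, that is, $n\equiv w/2\pmod{w-2}$. $\square$

**Remark.** The error term in Theorem 2(a) cannot in general be replaced by $o(n^{t-2})$. Let $w=t+1<q$. Each class of the usual checksum $\sum_v v\,u_v\bmod n$ has distance at least 4. The largest class has size at least
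$$\frac1n\binom{n+t}{t+1}=\frac1w\left[\binom nt+(w-1)\binom n{t-1}+\binom t2\binom n{t-2}+\cdots\right].$$

## References

[1] Y. Caro and R. Yuster, Packing graphs: the packing problem solved, *Electron. J. Combin.* 4 (1997), R1.

[2] T. Chen, Y. Ma and X. Zhang, Optimal codes with small constant weight in ℓ₁-metric, *IEEE Trans. Inform. Theory* 67 (2021); arXiv:2003.00483.

[3] P. Erdős and T. Gallai, Graphs with prescribed degrees of vertices, *Mat. Lapok* 11 (1960), 264–274.

[4] S. Glock, D. Kühn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph F-designs for arbitrary F, *Mem. Amer. Math. Soc.* 284 (2023); arXiv:1611.06827.

[5] P. Keevash, The existence of designs, arXiv:1401.3665.

[6] A. Kreindel, I. Barouch Essayag and A. L. Zabokritskiy (Yohananov), Multiset deletion codes: cyclic syndrome constructions, bounds, and exact results, arXiv:2601.05636.

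[7] V. Rödl, On a packing and covering problem, *European J. Combin.* 6 (1985), 69–78.

[8] X. Wei, T. Chen and X. Zhang, Optimal ternary codes with weight w and distance 2w−2 in ℓ₁-metric, arXiv:2011.04932.

[9] X. Wei and X. Zhang, New results on ternary constant weight codes under ℓ₁-metric, *Scientia Sinica Mathematica* (2023).
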